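\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Adsorbed self-avoiding polygons subject to a force\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study square lattice polygons which are attracted to an impenetrable line and pulled away from it. We prove that the limiting free energy exists, and express it through the free energies of two walks which share a common tension, one compressed along the surface and the other stretched above it. We then show that polygons adsorb at the same critical point as walks, and that the mixed phase conjectured by Guttmann, Janse van Rensburg, Jensen and Whittington exists. We locate both boundaries of this phase, prove that the transitions across them are second order, and show that within it the polygon is a triangle. Finally we prove that every planar uniform network has the same critical point of adsorption.
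\end{abstract}

\section{Introduction}

A linear polymer near an attractive wall is commonly modelled by a self-avoiding walk in a half-space, with a weight $a$ for each vertex in the wall \cite{DeBell,HTW}. The free energy $\kappa(a)$ is constant up to a critical point $a_c$, beyond which the walk is adsorbed. A force pulling the chain off the wall adds a weight $y$ for each unit of height. With the force alone, the free energy $\lambda(y)$ is singular at $y=1$ \cite{Beaton,IV}. With both weights, Janse van Rensburg and Whittington \cite{JW} proved that the free energy is $\max[\kappa(a),\lambda(y)]$, and the resulting desorption transition is first order \cite{GJW}. Stars \cite{JWstar}, and walks pulled at an interior vertex \cite{BJOW}, also have mixed phases in which the polymer is both adsorbed and stretched.

Ring polymers are modelled by polygons. In three dimensions polygons, like other uniform networks, adsorb with the same free energy as walks \cite{Soteros}. Under a force their free energy is $\max[\kappa(a),\lambda(\sqrt y)]$ \cite{GJJW}. Two dimensions are different, because one side of the ring screens the other from the surface. Soteros \cite{Soteros} showed that the free energy $\kappa_0(a)$ of adsorbing polygons is then smaller than $\kappa(a)$ for large $a$. As far as we know, it has not been decided whether the two critical points agree. In the presence of a force, Guttmann, Janse van Rensburg, Jensen and Whittington \cite{GJJW} obtained upper and lower bounds on the free energy, which leave even its existence open. On the basis of Monte Carlo and series data they conjectured a mixed phase. Beaton \cite{Staircase} established such a phase for the exactly solvable model of staircase polygons.

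In this paper we settle these questions for polygons on the square lattice. We use the method of \cite{JW}, in which a walk is cut at its last visit to the surface, bounded above by a convolution of the two pieces, and bounded below by concatenating unfolded pieces. The pieces of a polygon are not independent, since together they must close up. We account for this with a Lagrange multiplier, which is the tension in the ring. Every value of the tension gives a convolution bound, and we show that the best of these bounds is exact. The outcome resembles Winterbottom's construction \cite{Winterbottom} for a crystal on a substrate. The chains of identical blocks used in our lower bounds go back to \cite{HWh}.

\section{Thermodynamic limits and convexity}
\label{sec:limit}

Write $(x,z)$ for the vertices of $\mathbb Z^2$ and call the line $z=0$ the \emph{surface}. All walks are self-avoiding and, unless stated otherwise, start at the origin. The $i$-th vertex is $(x_i,z_i)$. There are $c_n$ walks with $n$ steps, and $\mu=\lim c_n^{1/n}$.

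A walk is \emph{positive} if all $z_i\ge0$. Its vertices in the surface are \emph{visits}, and $v$ is the number of visits other than the origin. A \emph{loop} is a positive walk that ends in the surface. An $n$-step walk is \emph{unfolded} if $0\le x_i<x_n$ for all $i<n$. A concatenation of unfolded walks is again an unfolded walk. Let $C_n(a)$ be the sum of $a^v$ over positive $n$-step walks.

For a walk in the whole plane, pulled by a force $(p,q)$, define
\begin{equation}
Z_n(p,q)=\sum_{\omega}e^{px_n+qz_n},\qquad \Lambda(p,q)=\lim_{n\to\infty}\tfrac1n\log Z_n(p,q).
\end{equation}
The limit exists, and $Z_n\ge e^{n\Lambda}$, because $Z_n$ is submultiplicative. The function $\Lambda$ is convex, symmetric, even in each variable and $1$-Lipschitz in each variable. It is therefore non-decreasing in $p,q\ge0$. Also $\Lambda(0,0)=\log\mu$ and $\Lambda(p,q)\ge p$. For $y\ge1$ we put $\lambda(y)=\Lambda(0,\log y)$. Unfolding in the $z$-direction shows that this is the function $\lambda$ of \cite{JW}.

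We need three known results.

\begin{lemm}\label{lem:known}
\begin{enumerate}
\item[(i)] {\rm\cite{HTW}} For $a>0$ the limit $\kappa(a)=\lim\frac1n\log C_n(a)$ exists, and it is unchanged if the sum is restricted to unfolded loops. There is an $a_c>1$ such that $\kappa(a)=\log\mu$ for $a\le a_c$ and $\kappa(a)>\log\mu$ for $a>a_c$.
\item[(ii)] {\rm\cite{HW}} There is a map from $n$-step walks to unfolded $(n+1)$-step walks which is at most $e^{O(\sqrt n)}$ to one. It preserves the $z$-coordinate of the last vertex and does not decrease its $x$-coordinate.
\item[(iii)] {\rm\cite{Beaton,IV}} $\lambda(y)>\log\mu$ for every $y>1$.
\end{enumerate}
\end{lemm}

Now consider $n$-edge polygons in the half-plane $z\ge0$ which meet the surface, counted up to horizontal translation. Here $n$ is always even. Let $v$ be the number of vertices in the surface and $h$ the greatest height of a vertex, and put
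\begin{equation}
P_n(a,y)=\sum a^vy^h .
\end{equation}
The force can also be applied at a particular vertex. Let $\widehat P_n(a,y)$ be the corresponding sum over polygons rooted at a visit, with $h$ replaced by the height of the vertex $n/2$ steps from the root.

Call a loop \emph{ordered} if its successive visits, beginning with the origin, have increasing $x$-coordinates. The subwalks between successive visits are its \emph{excursions}.

\begin{lemm}\label{lem:planar}
\begin{enumerate}
\item[(i)] A loop with $x_n>0$ whose visits all lie between its endpoints is ordered. In particular, unfolded loops are ordered.
\item[(ii)] Cut a polygon at its leftmost and rightmost visits. The arc containing a given highest vertex has no other visits, and the remaining arc is a translate of an ordered loop.
\end{enumerate}
\end{lemm}

\begin{proof}
Two paths in the closed half-plane must meet if their endpoints interlace on its boundary, where one endpoint may be at infinity.

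(i) Suppose that a visit at $x$ comes before a visit at $x'<x$. Then $0<x'<x<x_n$. The subwalk from $0$ to $x$ and the subwalk from $x'$ to $x_n$ are disjoint and have interlacing endpoints, which is impossible.

(ii) A visit has only one neighbour above the surface, so the polygon has at least two visits. Suppose that the arc through the highest vertex $t$ contains a third visit. Follow the arc from this visit to $t$, and continue vertically to infinity. This path misses the other arc, although their endpoints interlace. Hence all visits lie on the other arc, and (i) applies.
\end{proof}

For $p\ge0$ define the partition function and growth rate of \emph{compressed} loops,
\begin{equation}
L_n(a,p)=\sum_{\text{ordered loops}}a^ve^{-px_n},\qquad K(a,p)=\limsup_{n\to\infty}\tfrac1n\log L_n(a,p),
\end{equation}
with $L_0=1$. The function $K$ is finite. By H\"older's inequality it is convex in $(\log a,p)$. Since $0\le x_n\le n$, it is non-increasing and $1$-Lipschitz in $p$. Lemmas \ref{lem:known}(i) and \ref{lem:planar}(i) give $K(a,0)=\kappa(a)$.

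The next two lemmas supply the blocks from which polygons will be built.

\begin{lemm}\label{lem:free}
Let $p,q\ge0$ and $s<\Lambda(p,q)$. There is a set $\cB$ of unfolded walks, with a common length $m$ and a common endpoint $(u,w)$, such that $u\ge1$, $w\ge0$ and
\begin{equation}\label{eq:free}
|\cB|\,e^{pu+qw}\ge e^{sm}.
\end{equation}
If $q=0$ one may take $w=0$.
\end{lemm}

\begin{proof}
Unfold all $n$-step walks by Lemma \ref{lem:known}(ii). Keep the images that end at the point, among $O(n^2)$ possibilities, which carries the greatest weight. Reflect them in the $x$-axis if $w<0$. The left side of \eqref{eq:free} is then at least $e^{n\Lambda-O(\sqrt n)}$, which suffices for large $n$. If $q=0$, pass to the set of all concatenations of a member of $\cB$ with the reflection in the $x$-axis of a member of $\cB$.
\end{proof}

Unfolding cannot be used for compressed loops, since it increases $x_n$. We use a cutting argument instead.

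\begin{lemm}\label{lem:ads}
Let $s<K(a,p)$, and suppose that $p=0$ or $K(a,p)>\log\mu$. There is a set $\cA$ of unfolded loops, with a common length $m'$ and a common endpoint $(b,0)$, such that
\begin{equation}\label{eq:ads}
e^{-pb}\sum_{\omega\in\cA}a^{v(\omega)}\ge e^{sm'} .
\end{equation}
\end{lemm}

\begin{proof}
For $p=0$, apply Lemma \ref{lem:known}(i) with $m'$ large and keep the best endpoint.

Suppose that $K=K(a,p)>\log\mu$. Removing one excursion from an ordered loop leaves two ordered loops, and the excursions with $k$ steps have total weight at most $ac_k$. So for each $\epsilon>0$ the loops having an excursion with at least $\ell$ steps contribute at most
\begin{equation}\label{eq:long}
\sum_{i+k+j=n,\ k\ge\ell}L_i(a,p)\,ac_k\,L_j(a,p)\le C_\epsilon\, n^2\,e^{(K+\epsilon)n-(K-\log\mu)\ell}
\end{equation}
to $L_n(a,p)$. Fix a small $\delta>0$ and take $\ell=\delta n$ and $\epsilon=\delta(K-\log\mu)/2$. The bound becomes $C_\epsilon n^2e^{(K-\epsilon)n}$. On the other hand, $L_n(a,p)\ge e^{(K-\epsilon/2)n}$ for infinitely many $n$.

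For large such $n$ there is therefore an endpoint $(b_0,0)$ for which the ordered loops with all excursions shorter than $\delta n$ have weight at least $e^{(K-\epsilon/2)n}/2n$. These loops lie in $-\delta n<x<b_0+\delta n$ and have no visits outside $[0,b_0]$. Add a straight run of $r=\lceil\delta n\rceil$ surface edges at each end. After a translation this gives unfolded loops of length $n+2r$, and each weight has been multiplied by $(ae^{-p})^{2r}$. The total weight is at least $e^{(K-O(\delta))(n+2r)}$, which proves \eqref{eq:ads} for small $\delta$.
\end{proof}

From now on, given $y>0$, we write
\[
q=\tfrac12\log\max(y,1),\qquad\text{so that}\quad \Lambda(0,q)=\lambda(\sqrt y)\ \text{ if } y\ge1 .
\]

\begin{theo}\label{thm:limit}
For all $a,y>0$, both $\frac1n\log P_n(a,y)$ and $\frac1n\log\widehat P_n(a,y)$ converge, along even $n$, to
\begin{equation}\label{eq:main}
\psi(a,y)=\min_{p\ge0}\ \max\big[K(a,p),\,\Lambda(p,q)\big].
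\end{equation}
\end{theo}

\begin{proof}
\emph{Upper bound.} Place the extreme visits of a polygon at $(0,0)$ and $(b,0)$, and let $(x,h)$ be a highest vertex. By Lemma \ref{lem:planar}(ii), cutting at these three vertices gives an ordered loop and two walks that rise to $(x,h)$. After reflecting one of them, these two walks have displacements $(x,h)$ and $(b-x,h)$. For every $p\ge0$,
\[
a^vy^h\le a\cdot a^{v-1}e^{-pb}\cdot e^{px+qh}\cdot e^{p(b-x)+qh}.
\]
If we ignore the mutual avoidance of the pieces, we obtain
\begin{equation}\label{eq:conv}
P_n(a,y)\le a\sum_{i+j+k=n}L_i(a,p)\,Z_j(p,q)\,Z_k(p,q).
\end{equation}
The growth rate of the right side is at most $\max[K(a,p),\Lambda(p,q)]$. The same bound holds for $\widehat P_n$, since $\widehat P_n(a,y)\le nP_n(a,\max(y,1))$.

\emph{Lower bound.} A \emph{half-ring} is a positive walk of $N=n/2$ steps which ends at a point $(0,h')$ and has all its intermediate vertices in $x\ge1$. Take two half-rings with the same $h'$ and reflect one in the $z$-axis. Together they form a polygon rooted at the origin, and the vertex opposite the root has height $h'$.

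We construct families of half-rings with a common $h'$ and greatest height $h'+O(1)$. When $y<1$ they also have $h'=O(1)$. For such a family, both $\widehat P_n(a,y)$ and $nP_n(a,y)$ are at least a constant times $W^2$, where $W$ is the sum of $a^ve^{qh'}$ over the family. It is enough to show, for each $s<\psi(a,y)$, that $W\ge\text{const}\cdot e^{sN}$ for all large $N$. There are two constructions.

(A) Suppose that $q>0$ and $s<\Lambda(0,q)$. Take $\cB$ from Lemma \ref{lem:free} for the force $(q,0)$, with $w=0$, and exchange the axes so that its members point upwards. Form the following walks.
\begin{itemize}
\item Go along the surface to $(m+1,0)$ and take one step up.
\item Follow $k$ members of $\cB$.
\item Take $H$ steps up, and go left to the $z$-axis.
\end{itemize}
Choose $k$ and $0\le H<m$ so that $N=2m+3+km+H$. The chain of blocks stays in $x\ge1$, $z\ge1$, and its last vertex is its only highest vertex. These walks are thus half-rings, with $v=m+1$ and $h'\ge ku$. By \eqref{eq:free},
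\[
W\ge\text{const}\cdot(|\cB|e^{qu})^k\ge\text{const}\cdot e^{sN}.
\]

(B) Suppose that $s<\min[K(a,p),\Lambda(p,q)]$, where $p=0$ or $K(a,p)>\log\mu$. Take $\cB$ from Lemma \ref{lem:free}, with $w=0$ if $q=0$, and take $\cA$ from Lemma \ref{lem:ads}. For an integer $j$ put $X=1+jub$, and form the following walks.
\begin{itemize}
\item Step to $(1,0)$ and follow $ju$ members of $\cA$, arriving at $(X,0)$.
\item Step to $(X+1,0)$, go up to $(X+1,H)$ and step to $(X,H)$.
\item Follow $jb$ members of $\cB$, reflected so as to point to the left. This ends at $(1,H+jbw)$.
\item Step to the $z$-axis.
\end{itemize}
The length is $j(um'+bm)+H+4$. Choose $j$ as large as possible so that this equals $N$ for some $H>m+m'$. Then $H=O(1)$. Both chains of blocks lie in $1\le x\le X$. The lower chain lies in $z\le m'$ and the upper one in $z\ge H-m>m'$. These walks are therefore half-rings, and different choices of blocks give different half-rings. By \eqref{eq:free} and \eqref{eq:ads},
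\begin{align*}
W&\ge\text{const}\cdot\Big(\sum_{\cA}a^v\Big)^{ju}\big(|\cB|e^{qw}\big)^{jb}\\
&\ge\text{const}\cdot\big(e^{sm'+pb}\big)^{ju}\big(e^{sm-pu}\big)^{jb}\ \ge\ \text{const}\cdot e^{sN}.
\end{align*}
The factors containing $p$ cancel because the two chains have the same width.

It remains to see that one of the constructions always applies. If $\kappa(a)\le\Lambda(0,q)$, the minimum in \eqref{eq:main} is attained at $p=0$ and equals $\Lambda(0,q)$. We use (A) if $q>0$. If $q=0$ then $\kappa(a)=\Lambda(0,0)$, and we use (B) with $p=0$.

If $\kappa(a)>\Lambda(0,q)$, the function $K(a,p)-\Lambda(p,q)$ is continuous in $p$, positive at $p=0$ and negative for large $p$. It vanishes at some $p^*>0$. Since $K$ is non-increasing and $\Lambda$ is non-decreasing in $p$, the minimum is attained at $p^*$. By Lemma \ref{lem:known}(iii), $K(a,p^*)=\Lambda(p^*,q)>\log\mu$. So (B) applies with $p=p^*$.
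\end{proof}

By H\"older's inequality $\log P_n(a,y)$ is convex in $(\log a,\log y)$, and hence so is $\psi$. The limit points of $\langle v\rangle/n$ and $\langle h\rangle/n$ therefore lie between the one-sided derivatives of $\psi$ with respect to $\log a$ and $\log y$, respectively.

\section{The free energy}

To use \eqref{eq:main} we need some properties of $K$ and $\Lambda$.

\subsection{Bounds on $K(a,p)$}

\begin{lemm}\label{lem:K}
For $a>0$ and $p\ge0$ we have $K(a,p)\le\kappa(ae^{-p})$. If $K(a,p)>\log\mu$, then $p<\log(a/a_c)$, $K(a',p)>K(a,p)$ for all $a'>a$, and
\begin{equation}\label{eq:slope}
\frac{K(a,p)-\log\mu}{\log a}\,(p-p')\le K(a,p')-K(a,p)\le p-p'\qquad(0\le p'\le p).
\end{equation}
\end{lemm}

\begin{proof}
The visits of an ordered loop occupy distinct points among $1,\dots,x_n$, so $v\le x_n$. Hence $a^ve^{-px_n}\le(ae^{-p})^v$, which is the first claim. If $K(a,p)>\log\mu$, it follows that $ae^{-p}>a_c$.

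The first claim also gives $K(1,p)\le\log\mu$ and $K(a,\log a)\le\log\mu$. The former, with convexity in $\log a$, gives the strict increase in $a$. The latter, with convexity in $p$, shows that the slope of $K(a,\cdot)$ between $p'$ and $p$ is at most $-(K(a,p)-\log\mu)/(\log a-p)$. This gives the lower bound in \eqref{eq:slope}. The upper bound is the Lipschitz property.
\end{proof}

\subsection{Bounds on $\Lambda(p,q)$}

We use two further published results.
\begin{itemize}
\item The Ornstein--Zernike theory of Ioffe and Velenik \cite{IV} (see also \cite{Ioffe}) shows that $\Lambda$ is real analytic, with positive definite Hessian, at every point other than the origin.
\item Duminil-Copin and Hammond \cite{DH} proved that for each $c>0$ there is an $\epsilon>0$ such that at most $e^{-\epsilon n}c_n$ of the $n$-step walks reach distance $cn$ from the origin.
\end{itemize}
We write $F\asymp G$ if $F/G$ is bounded above and below by positive constants.

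\begin{lemm}\label{lem:Lambda}
\begin{enumerate}
\item[(i)] For $p,q\ge0$, $\Lambda(p,q)$ is strictly increasing in each variable.
\item[(ii)] If $q_0>0$, then $\Lambda(p,q)-\Lambda(0,q)\asymp p^2$ for $(p,q)$ near $(0,q_0)$. The same holds with the variables exchanged.
\item[(iii)] $\lambda(y)-\log\mu=o(\log y)$ as $y\to1^+$.
\end{enumerate}
\end{lemm}

\begin{proof}
The function $p\mapsto\Lambda(p,q)$ is even and convex, and its second derivative is positive when $(p,q)\ne(0,0)$. This gives (i) and, by Taylor's theorem, (ii). For (iii), the result of \cite{DH} gives $Z_n(0,q)\le c_n(e^{cqn}+e^{(q-\epsilon)n})$. So $\Lambda(0,q)\le\log\mu+cq$ for $0\le q\le\epsilon$, and $c$ is arbitrary.
\end{proof}

These bounds combine to give the following description of $\psi$.

\begin{theo}\label{thm:tension}
If $\kappa(a)\le\Lambda(0,q)$, then $\psi(a,y)=\Lambda(0,q)$. Otherwise there is a unique $p^*=p^*(a,y)$ with
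\begin{equation}\label{eq:balance}
\psi(a,y)=K(a,p^*)=\Lambda(p^*,q).
\end{equation}
In this case $0<p^*<\log(a/a_c)$ and $\Lambda(0,q)<\psi(a,y)<\kappa(a)$. Moreover, $\psi$ increases strictly if $a$ is increased and, provided that $y\ge1$, if $y$ is increased.
\end{theo}

\begin{proof}
The first statement and the existence of $p^*>0$ were shown in the proof of Theorem \ref{thm:limit}. Uniqueness and the inequalities follow from Lemmas \ref{lem:K} and \ref{lem:Lambda}(i).

By monotonicity in $p$, formula \eqref{eq:main} gives $\psi\ge\min[K(a,p),\Lambda(p,q)]$ for every $p$. If $a'>a$, then $K(a',p^*)>\psi(a,y)$. So for $p$ slightly larger than $p^*$ both $K(a',p)$ and $\Lambda(p,q)$ exceed $\psi(a,y)$. If $q'>q$, then $\Lambda(p^*,q')>\psi(a,y)$. So for $p$ slightly smaller than $p^*$ both $K(a,p)$ and $\Lambda(p,q')$ exceed $\psi(a,y)$.
\end{proof}

\section{Phase transitions and the phase diagram of pulled adsorbing polygons}

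We begin with the case of no force, and write $\kappa_0(a)=\psi(a,1)$.

\begin{theo}\label{thm:critical}
For $a\le a_c$ we have $\kappa_0(a)=\log\mu$. For every $a>a_c$,
\[
\log\mu<\kappa_0(a)<\kappa(a)\qquad\text{and}\qquad\kappa_0(a)\le\lambda(a/a_c).
\]
Thus polygons and walks adsorb at the same critical point, but their free energies differ at every point beyond it. The density of visits of polygons vanishes continuously at $a_c$.
\end{theo}

\begin{proof}
Apply Theorem \ref{thm:tension} with $q=0$. The last inequality holds because $\kappa_0(a)=\Lambda(p^*,0)$ and $p^*<\log(a/a_c)$. By Lemma \ref{lem:Lambda}(iii) it implies $\kappa_0(a)-\log\mu=o(a-a_c)$. Since $\kappa_0$ is convex in $\log a$, its one-sided derivatives tend to zero as $a\to a_c^+$.
\end{proof}

The function $\lambda$ is continuous, strictly increasing and unbounded on $[1,\infty)$. We may therefore define $y_c(a)\ge1$ by
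\begin{equation}
\lambda\big(\sqrt{y_c(a)}\big)=\kappa(a).
\end{equation}
Then $y_c(a)=1$ for $a\le a_c$ and $y_c(a)>1$ for $a>a_c$. It is the square of the critical value found for walks in \cite{JW}.

\begin{theo}\label{thm:phases}
The $(a,y)$-plane is divided into the following four phases.
\begin{enumerate}
\item[(i)] \emph{Free:} if $a\le a_c$ and $y\le1$, then $\psi=\log\mu$.
\item[(ii)] \emph{Adsorbed:} if $a>a_c$ and $y\le1$, then $\psi=\kappa_0(a)$.
\item[(iii)] \emph{Ballistic:} if $y>1$ and $y\ge y_c(a)$, then $\psi=\lambda(\sqrt y)$.
\item[(iv)] \emph{Mixed:} if $a>a_c$ and $1<y<y_c(a)$, then $\psi$ is strictly increasing in both $a$ and $y$, and
\[
\max[\kappa_0(a),\lambda(\sqrt y)]<\psi(a,y)<\kappa(a).
\]
Both $\liminf\langle v\rangle/n$ and $\liminf\langle h\rangle/n$ are positive.
\end{enumerate}
\end{theo}

\begin{proof}
For $y\le1$ we have $q=0$, so (i) and (ii) follow from Theorems \ref{thm:limit} and \ref{thm:critical}. Parts (iii) and (iv) are the two cases of Theorem \ref{thm:tension}. The mixed phase is an open set on which $\psi$ is convex and strictly increasing in $\log a$ and in $\log y$. Its left derivatives there are positive, which gives the last statement.
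\end{proof}

So an arbitrarily small force lifts the ring to a height of order $n$, while a positive critical force is needed to remove it from the surface. Both transitions are second order.

\begin{theo}\label{thm:order}
\begin{enumerate}
\item[(i)] For fixed $a>a_c$, we have $\psi(a,y)-\kappa_0(a)\asymp(\log y)^2$ as $y\to1^+$.
\item[(ii)] Let $a_0>a_c$. For $(a,y)$ in the mixed phase and near $(a_0,y_c(a_0))$,
\[
\psi(a,y)-\lambda(\sqrt y)\asymp\big(\kappa(a)-\lambda(\sqrt y)\big)^2 .
\]
\end{enumerate}
\end{theo}

\begin{proof}
(i) Put $p_0=p^*(a,1)$, $p_1=p^*(a,y)$ and $D=\psi(a,y)-\kappa_0(a)>0$. By \eqref{eq:balance}, $D=K(a,p_1)-K(a,p_0)$. Hence $p_1<p_0$, and \eqref{eq:slope} gives $D\asymp p_0-p_1$. Using \eqref{eq:balance} again,
\[
\Lambda(p_1,q)-\Lambda(p_1,0)=D+\big[\Lambda(p_0,0)-\Lambda(p_1,0)\big].
\]
The bracket lies between $0$ and $p_0-p_1$, so the left side is $\asymp D$. It is also at most $q$, so $p_1\to p_0>0$ as $y\to1^+$. Lemma \ref{lem:Lambda}(ii) now gives $D\asymp q^2$.

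(ii) By \eqref{eq:balance},
\[
\kappa(a)-\lambda(\sqrt y)=\big[K(a,0)-K(a,p^*)\big]+\big[\Lambda(p^*,q)-\Lambda(0,q)\big].
\]
The first bracket is $\asymp p^*$ by \eqref{eq:slope}, because $K(a,p^*)\ge\lambda(\sqrt y)$ stays bounded away from $\log\mu$. The second lies between $0$ and $p^*$. Hence $p^*\asymp\kappa(a)-\lambda(\sqrt y)$. The second bracket equals $\psi(a,y)-\lambda(\sqrt y)$, and it is $\asymp(p^*)^2$ by Lemma \ref{lem:Lambda}(ii).
\end{proof}

In particular, the density of visits tends to zero continuously at $y=y_c(a)$. For walks, and for polygons in three dimensions, it jumps at the desorption transition \cite{GJW,GJJW}. The shape of the polygon explains the difference.

\begin{theo}\label{thm:shape}
Let $(a,y)$ be in the mixed phase, and put $(\alpha,\beta)=\nabla\Lambda(p^*,q)$, so that $\alpha,\beta>0$. Choose a polygon with probability proportional to $a^vy^h$, and cut it as in the proof of Theorem \ref{thm:limit}. For each $\delta>0$, the following hold except with probability exponentially small in $n$.
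\begin{enumerate}
\item[(i)] Every excursion of the lower arc has fewer than $\delta n$ steps.
\item[(ii)] For every $i$, the displacements of the left and right rising walks after $i$ steps are within $\delta n$ of $i(\alpha,\beta)$ and $i(-\alpha,\beta)$, respectively.
\end{enumerate}
The polygon is thus within distance $O(\delta n)$ of an isosceles triangle which stands on the surface and has base angle $\arctan(\beta/\alpha)$.
\end{theo}

\begin{proof}
Use \eqref{eq:conv} with $p=p^*$. For any $\epsilon>0$, a factor of length $j$ is at most $C_\epsilon e^{(\psi+\epsilon)j}$, while $P_n\ge e^{(\psi-\epsilon)n}$ for large $n$. It is enough to show that the failure of (i) or (ii) lowers the bound on one factor by $e^{-cn}$, with $c>0$ independent of $\epsilon$.

For (i) this is \eqref{eq:long}. For (ii) write $g=(\alpha,\beta)$, and reflect the right walk as before. Suppose that the first $i$ steps of a rising walk have displacement $D$ with $|D-ig|>\delta n$. Then $\mathbf e\cdot(D-ig)>\delta n/2$ for one of the four unit coordinate vectors $\mathbf e$. For small $\tau>0$, the total weight of these initial segments is at most
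\[
e^{-\tau\delta n/2-\tau i\,\mathbf e\cdot g}\,Z_i\big((p^*,q)+\tau\mathbf e\big)\le C_{\epsilon,\tau}\,e^{(\psi+\epsilon)i-\tau\delta n/2+O(\tau^2)n}.
\]
Take $\tau$ small, and bound the rest of the walk by $Z_{j-i}(p^*,q)$. The sum over $i$ and $\mathbf e$ costs only a factor $4n$.

Finally, the two rising walks end at the same height, so by (ii) their lengths differ by $O(\delta n)$.
\end{proof}

As $y$ increases from $1$ to $y_c(a)$, the base angle passes continuously from $0$ to $\pi/2$.

\section{Adsorption of uniform networks}

The equality of critical points is not special to rings. Let $G$ be a finite connected planar graph with $f\ge1$ edges and all degrees at most $4$. Multiple edges and self-loops are allowed. Subdivide each edge of $G$ into a \emph{branch} of $n$ edges, where $n$ is even. A \emph{uniform network} is a copy of the subdivided graph in the half-plane lattice which meets the surface. Let $U_n(a)$ be the sum of $a^v$ over these networks, counted up to horizontal translation.

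\begin{theo}\label{thm:networks}
For every such $G$,
\[
\lim_{n\to\infty}\tfrac1{fn}\log U_n(a)=\log\mu\quad\text{if }a\le a_c,\qquad
\liminf_{n\to\infty}\tfrac1{fn}\log U_n(a)>\log\mu\quad\text{if }a>a_c .
\]
\end{theo}

\begin{proof}
\emph{Upper bound.} Cut a walk in the half-plane at its first visit, if it has one. This shows that the $n$-step walks from any given vertex have total weight at most $c_n+a\sum_jc_jC_{n-j}(a)=e^{n\kappa(a)+o(n)}$.

A network is specified by the height of one vertex, which is at most $fn$, and by its $f$ branches, each started from a vertex already placed. Each branch is self-avoiding apart from possibly its last step. Hence $\limsup\frac1{fn}\log U_n(a)\le\kappa(a)$.

\emph{A skeleton.} The graph $G$ has a drawing in which the edges are lattice paths, disjoint except at common ends \cite{Valiant}. Magnify it by $3$. If its lowest row contains an edge, replace the middle third of one magnified edge in that row by a three-step detour one row lower. Otherwise the lowest row contains only vertices of degree one, and we prolong one of them by a step down and a step sideways.

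After a translation, the drawing lies in $z\ge0$ and meets the surface in a single lattice edge $e_0$. Let $E$ be its number of lattice edges. Magnify it by an even integer $R$, so that each lattice edge becomes a straight \emph{segment} of length $R$. Every branch has even length and contains a segment other than $e_0$.

\emph{Adding length.} Fix $\eta>0$. By Lemma \ref{lem:free} there is a set $\cB_0$ with length $m_0$, with $w=0$ and with $|\cB_0|\ge(\mu e^{-\eta})^{m_0}$. Put $J=\lfloor\sqrt n\rfloor$. A \emph{finger} replaces $2m_0+1$ consecutive edges of a segment by the following path:
\begin{itemize}
\item one step at right angles to the segment, $J$ members of $\cB_0$ pointing in that direction, and one more step;
\item $2m_0+1$ steps parallel to the segment;
\item one step back, $J$ members of $\cB_0$ pointing back, and a final step to the segment.
\end{itemize}
The two chains lie in disjoint strips, so a finger is self-avoiding. It adds $2Jm_0+4$ edges.

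Any even length $\ell\le n$ can be added to a branch by placing $O(\sqrt n)$ fingers side by side, with one rectangular detour for the remainder. There are at least $\mu^\ell e^{-\eta n-O(\sqrt n)}$ ways to do this. We place them within distance $O(\sqrt n)$ of the midpoint of a segment other than $e_0$. If $R/\sqrt n\to\infty$, they meet neither the surface nor any other segment.

Take $R=2\lfloor n^{2/3}\rfloor$ and bring every branch up to length $n$ in this way. Since $\eta$ is arbitrary, $\liminf\frac1{fn}\log U_n(a)\ge\log\mu$ for every $a>0$. This proves the first statement.

\emph{The case $a>a_c$.} Choose $p_0>0$ with $K(a,p_0)>\log\mu$, and put $p_1=p_0/2E$. By Lemma \ref{lem:known}(iii) we have $\Lambda(p_1,0)>\log\mu$. Lemmas \ref{lem:free} and \ref{lem:ads}, with $s=\log\mu$, give sets $\cB$ (with $w=0$) and $\cA$ such that
\[
|\cB|\ge\mu^me^{-p_1u},\qquad \sum_{\cA}a^v\ge\mu^{m'}e^{p_0b}.
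\]
Let $M=\max(m,m')$, $\theta=1/(2EM)$ and $R=2\lfloor\theta n\rfloor$. Replace the segment $e_0$ by a chain of members of $\cA$. Replace every other segment by two chains of members of $\cB$, pointing along it. In doing so, leave a straight stretch of length at least $3M$ at each end of every segment, and leave room for fingers at the midpoints of the segments other than $e_0$. The straight stretches can be taken to have total length $O(\sqrt n)$.

Each chain stays within distance $M$ of its segment, so no intersections arise. Every branch now has even length at most $EMR\le n$. If $T$ is the total length, the sum of $a^v$ over all choices of blocks is at least
\[
\mu^T\exp\big(p_0R-Ep_1R-O(\sqrt n)\big)=\mu^T\exp\big(p_0\theta n-O(\sqrt n)\big).
\]
Complete each branch to length $n$ with fingers. Then
\[
\liminf_{n\to\infty}\tfrac1{fn}\log U_n(a)\ge\log\mu+p_0\theta/f-\eta .
\]
Since $p_0$ and $\theta$ do not depend on $\eta$, the second statement follows.
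\end{proof}

\section{Discussion}

We have found the limiting free energy of a planar ring polymer which is adsorbed at a line and pulled away from it, for both ways of applying the force. The answer has the same form as the maximum of two free energies obtained for walks in \cite{JW}, but each is evaluated at an internal tension $p^*$. The upper arc is stretched because it must span the lower arc, and the lower arc is compressed in return. The tension vanishes in the free and ballistic phases and is positive in the other two.

Screening lowers the free energy throughout the adsorbed phase, but it does not move the critical point. Just above $a_c$ the adsorbed strand gains a small positive free energy per unit of distance along the surface. By Lemma \ref{lem:known}(iii), the screened strands can cover that distance at an arbitrarily small cost per unit. This is why the critical point is independent of the architecture.

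Some questions remain. We have not shown that $K$ is differentiable in $p$. We have therefore determined the angles of the triangle in Theorem \ref{thm:shape} but not its size, and we have not excluded further singularities inside the adsorbed and mixed phases. For general networks we have located the transition, but have not proved that the limiting free energy exists above it. One would expect a formula like \eqref{eq:main}, with a separate tension in each branch.

\end{document}
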